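# Growth Theorems for Motifs in Duplication–Divergence Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duplication–divergence graphs grow by cloning vertices and discarding some of the cloned edges. When both copies of a vertex may lose edges, as in the model of Vázquez, Flammini, Maritan and Vespignani, the growth of subgraph counts has been understood only at mean-field level. We determine the almost sure growth exponent of every fixed subgraph, provided that the two copies are linked with positive probability. The exponent is given by finitely many concave programs, and it can be strictly smaller than the exponent of the mean. In particular, the multifractal law predicted for the degree moments fails almost surely beyond an explicit order. When only one copy loses edges, we obtain exact almost sure asymptotics. These confirm a fluctuation scale anticipated by Dey, Maitra, Manthripragada and Terlov and answer a question of Hermann and Pfaffelhuber. The method carries the backward analysis of non-linear rewriting of Behr, Harmer and Krivine over to random graphs.

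## 1 Introduction

Duplication–divergence graphs were proposed as models of protein interaction networks [8,18]. At each step a random vertex is replaced by two copies, each of which keeps some of its edges. Such models are tested against data by counting small subgraphs, or *motifs*. This is how Middendorf, Ziv and Wiggins [17] singled out the model of [18] for the *Drosophila* network. The basic question is therefore: *how many copies of a fixed graph $F$ does the graph on $n$ vertices contain?*

The rigorous answers known to us assume *one-sided* divergence, in which one copy keeps all edges. In the model of [18] divergence is *two-sided*. For this model, [18] gives mean-field exponents for the degree moments, and we know of no earlier almost sure result on motif counts.

We show that the count is almost surely $n^{\alpha(F)+o(1)}$, where $\alpha(F)$ is given by a finite-dimensional variational formula (Theorem 1). The formula covers every $F$, induced as well as non-induced copies, and both kinds of divergence. We evaluate it for cliques and stars, and we determine exactly for which parameters the mean gives the right exponent for all motifs. For one-sided divergence we also find the exact scale and prove convergence (Theorem 2).

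The idea comes from graph rewriting. Cloning is a non-linear sesqui-pushout rule [9]. Behr, Harmer and Krivine [3] showed that, although such rules cannot be run backwards deterministically, their composites can be classified. The naively computed input pattern must be replaced by one of a family of epimorphic images, and overlaps of patterns are indexed by *multi-sums*. Applied to a motif, the first construction yields finitely many *histories*. The second shows that two suitably chosen copies of the motif can only share a *sub-history*. Each sub-history imposes one constraint on the growth exponent, and the main point of the proof is that there are no other constraints.

**Related work.** For one-sided divergence without links between the copies, Hermann and Pfaffelhuber [13] proved almost sure limits for cliques and stars. They left open whether the limit for stars is non-zero. For one-sided divergence with links, Dey, Maitra, Manthripragada and Terlov [11,12] made predictions of [4] rigorous. In [12] they prove a law of large numbers and a central limit theorem for general connected motifs in the sparse regimes, and they analyse edges, stars and triangles in full. Outside the Gaussian regime they state an expected fluctuation scale for general motifs [12, Remark 1.12], which Theorem 2 establishes. The one-sided case of recurrence (1) below is theirs, and they use an overlap bound of the kind in Appendix D.1. Interpolations between one- and two-sided divergence are studied in [6].

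Several of our tools are classical. Moment equations for rewriting systems appear in [2], the continuous-time embedding is used for duplication graphs in [15], and the spectral martingale argument is standard for urns [14]. Constraints from substructures govern subgraph thresholds in $G(n,p)$ [5]; see [16] for Kronecker graphs. For a single line of descent, our constraints are those behind freezing in branching random walks and random energy models [7,10]. From [3] we take the approach, and we prove the elementary versions of its constructions that we need.

## 2 Duplication–divergence graphs

Graphs are finite and simple, and $F$ is a graph with $k\ge1$ vertices. An *embedding* is an injective homomorphism. It is *induced* if it also preserves non-adjacency. We write $N_F(G)$ for the number of embeddings of $F$ into $G$.

**Definition 1.** Fix $q\in[0,1]$ and a probability distribution $\mu$ on the subsets of $\{0,1\}$. Let $b$ be the probability of the full set and $p_i=\mu\{J:i\in J\}$. We assume $b>0$ throughout. To *split* a vertex $z$:

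- replace it by two *daughters* $z0$ and $z1$;
- for each neighbour $y$ of $z$, independently draw $J\sim\mu$, and join $y$ to $zi$ exactly when $i\in J$;
- independently, join $z0$ to $z1$ with probability $q$.

Starting from a *seed* $G_{n_0}$ on $n_0\ge1$ vertices, obtain $G_{n+1}$ from $G_n$ by splitting a uniformly random vertex.

We also use the continuous-time version $(\mathcal G_t)_{t\ge0}$, in which each vertex splits at rate one. Every vertex counts as its own ancestor and descendant. Standard properties of $\mathcal G_t$ are collected in Appendix A. For real $d\ge0$ and a graph $H$, put
$$\kappa(d)=p_0^d+p_1^d-1,\qquad \lambda(H)=\sum_{v\in V(H)}\kappa(\deg_H v).$$

### 2.1 One-sided and two-sided divergence

*One-sided* divergence is the case $p_0=1$, $p_1=p$. It is the partial duplication model [8,13] if $q=0$, the copying model [4] if $q=1$, and the model of [11,12] if $q>0$.

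In the *two-sided* model of [18], each neighbour loses one of its two new edges, chosen uniformly, with probability $\omega$. Thus $b=1-\omega$ and $p_0=p_1=1-\omega/2$. Here $\kappa(d)$ is negative for large $d$, and this is the source of the new phenomena.

### 2.2 Predecessors, multi-sums and continuations

For a partition $\sigma$ of $V(F)$, the *quotient* $F/\sigma$ has the blocks as vertices. Two distinct blocks are adjacent if an edge of $F$ joins them. We write $F/uv$ when only $u$ and $v$ are identified. Quotients play the role of the epimorphic images of [3].

**Lemma 1 (Predecessors).**

1. *Let $F$ be embedded in $\mathcal G_t$, let $s\le t$, and let $\sigma$ partition $V(F)$ according to ancestors at time $s$. These ancestors give an embedding of $F/\sigma$ into $\mathcal G_s$.*
2. *Summing over ordered pairs of distinct vertices,*
$$\mathbb E[N_F(G_{n+1})\mid G_n]=\Big(1+\frac{\lambda(F)}n\Big)N_F(G_n)+\frac1n\sum_{(u,v)}c_{uv}N_{F/uv}(G_n).\tag{1}$$
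*Here $c_{uv}=q^{\mathbf 1[uv\in E(F)]}\,b^{r}p_0^{r_0}p_1^{r_1}$, where $r,r_0,r_1$ count the other vertices adjacent to both of $u,v$, only to $u$, and only to $v$.*

*Proof.* Every edge created by a split either joins the two daughters or is inherited. This gives 1. For 2, an embedding into $G_{n+1}$ uses no daughter, one daughter or both. The first kind contributes $(1-k/n)N_F(G_n)$. The second contributes $n^{-1}\sum_v(p_0^{\deg v}+p_1^{\deg v})N_F(G_n)$. Embeddings with $u\mapsto z0$ and $v\mapsto z1$ contribute $n^{-1}c_{uv}N_{F/uv}(G_n)$. ∎

**Definition 2.** The *multi-sum* of two copies of $H$ is the family of graphs obtained by gluing them along a partial injection between their vertex sets, keeping the edges of both. For $U\subseteq V(H)$, the element $H+_UH$ glues each vertex of $U$ to its own counterpart.

A pair of embeddings of $H$ is the same thing as an element of the multi-sum together with an embedding of that element.

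**Definition 3.** Let $\eta$ embed $H$ into $\mathcal G_s$, let $\ell\ge0$, and let $x_v=(x_{v,0},x_{v,1})\in\mathbb N^2$ for $v\in V(H)$. A *continuation of type $(\ell,x)$* is an embedding of $H$ into $\mathcal G_{s+\ell}$ in which the image of each $v$ descends from $\eta(v)$ through exactly $x_{v,i}$ steps to daughter $i$, for $i=0,1$.

**Lemma 2.** *Given the process up to time $s$, the expected number of continuations of type $(\ell,x)$ is*
$$W(H)=\prod_vw_{\deg_Hv}(\ell,x_v),\qquad w_d(\ell,(x_0,x_1))=e^{-\ell}\prod_{i=0,1}\frac{(\ell p_i^d)^{x_i}}{x_i!}.$$
*If $x_v$ is used for both copies of $v$, then*
$$W(H+_UH)=W(H)^2/W(H[U]).\tag{2}$$

*Proof.* There are $(x_0+x_1)!/(x_0!x_1!)$ lines of descent with step counts $(x_0,x_1)$. The endpoint of each is alive after time $\ell$ with probability $e^{-\ell}\ell^{x_0+x_1}/(x_0+x_1)!$. These events are independent for distinct $v$.

Given the splitting times, an edge of $H$ persists along two chosen lines exactly when it survives every split on either line. A step to daughter $i$ is survived with probability $p_i$. Distinct pairs of an edge and a split use independent samples of $\mu$. This proves the formula.

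For (2), a vertex $v\in U$ has degree $2\deg_Hv-\deg_{H[U]}v$ in $H+_UH$, and $\log w_d$ is affine in $d$. ∎

## 3 Histories and schedules

For real $d,\ell\ge0$ and $x\in[0,\infty)^2$, with $x=0$ if $\ell=0$, define
$$\varphi_d(\ell,x)=-\ell+\sum_{i=0,1}x_i\log\frac{e\ell p_i^d}{x_i},$$
where terms with $x_i=0$ vanish. This function is affine in $d$. It is concave and positively homogeneous in $(\ell,x)$, hence superadditive. The inequality $j!\ge(j/e)^j$ and Stirling's formula give
$$w_d\le e^{\varphi_d},\qquad \lim_{L\to\infty}L^{-1}\log w_d(L,\lfloor La\rfloor)=\varphi_d(1,a).\tag{3}$$
Direct calculation gives
$$\varphi_d(\ell,x)\le\ell\kappa(d),\qquad \varphi_d\big(1,(p_0^\theta,p_1^\theta)\big)=\kappa(\theta)+(d-\theta)\kappa'(\theta).\tag{4}$$

**Definition 4.** *Histories and their exponents:*

- A *history* of $F$ is a chain $\pi=(\pi_1,\dots,\pi_k)$ of partitions of $V(F)$, where $\pi_j$ has $j$ blocks and $\pi_{j+1}$ refines $\pi_j$. Its *patterns* are $H_j=F/\pi_j$, so $H_1=K_1$ and $H_k=F$.
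- A *sub-history* $U$ consists of sets $U_j\subseteq\pi_j$ such that each block of $U_{j+1}$ is contained in a block of $U_j$. In particular, $\pi$ is a sub-history of itself.
- A *schedule* gives each *phase* $j$ a duration $\ell_j\ge0$ and each $B\in\pi_j$ a vector $x_{j,B}\in[0,\infty)^2$, which is zero if $\ell_j=0$. Put
$$\Phi(U)=\sum_{j=1}^k\sum_{B\in U_j}\varphi_{\deg_{H_j[U_j]}B}(\ell_j,x_{j,B}).$$
- The schedule is *admissible* if $\Phi(U)\ge0$ for every sub-history $U$.
- The *typical exponent* and the *mean exponent* of $F$ are
$$\alpha(F)=\sup\Big\{\Phi(\pi):\ \pi\text{ a history with an admissible schedule},\ \sum_j\ell_j=1\Big\},$$
$$\bar\alpha(F)=\max_\sigma\lambda(F/\sigma).$$

For each of the finitely many histories, this maximizes a concave function over a finite-dimensional convex set.

As an illustration, let $F$ be the star $S_r$ with $r$ leaves, and let $p_0,p_1<1$. Every pattern is a smaller star. In the last phase, the expected count is largest when the centre steps to daughter $i$ at rate $p_i^r$, so that it hardly ever splits. By (4), lines of descent that split so rarely have exponent $\kappa(r)-r\kappa'(r)$, which tends to $-1$ as $r\to\infty$. For large $r$, a typical graph therefore contains no such line. The sub-history formed by the blocks containing the centre detects this. An admissible schedule must either let the centre split faster, or first spend time in phase 1 to accumulate many candidates for the centre.

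**Lemma 3.** *We have $1\le\alpha(F)\le\bar\alpha(F)$. If $H$ is a quotient of $F$ with $\kappa(\deg_Hv)\ge0$ for all $v$, then $\alpha(F)\ge\lambda(H)$.*

*Proof.* The upper bound follows from (4). For the last claim, choose a history through $H$ and spend all the time in that phase, with $x_v=(p_0^{\deg v},p_1^{\deg v})$. Then $\Phi(\pi)=\lambda(H)$. By (4) and $\kappa'\le0$, the term of $v$ in any $\Phi(U)$ is at least $\kappa(\deg_Hv)\ge0$. Taking $H=K_1$ gives $\alpha(F)\ge1$. ∎

## 4 Growth theorem for general divergence

The upper bound below decomposes each copy of $F$ along its history, and the lower bound builds copies from a history. We name the two directions as in a concurrency theorem.

**Theorem 1.** *Let $q>0$. For every seed and every graph $F$:*

1. ***Analysis:*** *There is a constant $C$ such that, almost surely, $N_F(G_n)\le n^{\alpha(F)}(\log n)^C$ for all large $n$.*
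2. ***Synthesis:*** *Almost surely, $N_F(G_n)\ge n^{\alpha(F)-o(1)}$. If $\min(p_0,p_1)<1$, this also holds for the number of induced embeddings.*
3. ***Mean:*** *$\mathbb EN_F(G_n)=n^{\bar\alpha(F)+o(1)}$.*

*Proof.* See Appendix B. ∎

The exponent thus depends only on $F$, $p_0$ and $p_1$. For cliques, Lemma 3 gives
$$\alpha(K_r)=\bar\alpha(K_r)=\max_{1\le j\le r}j\kappa(j-1),$$
since a maximizing $j$ has $\kappa(j-1)>0$. Stars behave differently.

**Corollary 1.** *Let $q>0$, $p_0,p_1<1$ and $\gamma=p_0+p_1-1>0$. Put $g(\theta)=\kappa(\theta)+\gamma\theta$. Let $\theta_1$ be the unique positive solution of $\theta g'(\theta)=g(\theta)$, and let $\theta_*$ be the least $\theta\ge\theta_1$ with $g(\theta)\ge1$. Then $\bar\alpha(S_r)=\max\{1,g(r)\}$, while*
$$\alpha(S_r)=\begin{cases}\max\{1,g(r)\},&r\le\theta_*,\\ r\,g(\theta_*)/\theta_*,&r\ge\theta_*.\end{cases}$$
*Hence $\alpha(S_r)<\bar\alpha(S_r)$ exactly when $r>\theta_*$. Almost surely, the $r$-th empirical degree moment is $n^{\alpha(S_r)-1+o(1)}$ and the maximum degree is $n^{g(\theta_*)/\theta_*+o(1)}$.*

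*Proof.* See Appendix C. ∎

The mean-field exponent of the $r$-th degree moment in [18, Eq. (2)] is $r(1-\omega)-2+2(1-\omega/2)^r=g(r)-1$. Where positive, it is correct for the expectation, but for a typical graph it is too large whenever $r>\theta_*$. The value $\omega=0.7$ fitted to yeast in [18] gives $\theta_*\approx6.21$. The number of stars with ten leaves then has typical exponent about $1.61$, against a mean exponent of about $2.03$.

**Corollary 2.** *We have $\alpha(F)=\bar\alpha(F)$ for all $F$ if and only if $\max(p_0,p_1)=1$ or $p_0+p_1\le1$.*

*Proof.* In the first case $\kappa>0$, so Lemma 3 applies to every quotient. In the second case $\kappa(d)\le0$ for $d\ge1$. Then $\bar\alpha(F)$ is attained by collapsing each component to a vertex, and Lemma 3 applies to that quotient. In all other cases, use Corollary 1, whose formulas do not involve $q$. ∎

## 5 Limit theorem for one-sided divergence

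Let $p_0=1$ and $0<p=p_1<1$, and allow any $q\in[0,1]$ and any seed. Now $\kappa(d)=p^d>0$. This makes overlapping copies grow more slowly than disjoint ones, which permits sharper results.

A graph *occurs* if it embeds into some $G_n$ with positive probability. The *precursors* of $F$ are the graphs reachable from $F$ by zero or more steps $H\to H/uv$ with $c_{uv}>0$. For $q>0$ these are all quotients. For $q=0$ they are the quotients by partitions into independent sets.

Let $F$ be connected, with at least two vertices, and suppose that it occurs. Let $\mathcal A$ be the set of isomorphism classes of its precursors that occur and have at least two vertices. Define a triangular matrix $A$ on $\mathcal A$ by
$$A_{HH}=\lambda(H),\qquad A_{HH'}=\sum_{(u,v):\,H/uv\cong H'}c_{uv}\quad(H'\ne H).$$
Let $\rho=\max_{H\in\mathcal A}\lambda(H)$, let $m$ be the size of the largest Jordan block of $A$ for $\rho$, and put $a_n=n^\rho(\log n)^{m-1}$.

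**Theorem 2.** *In this setting:*

1. ***Fluctuations:*** *If $q=0$ or $\rho>1/2$, then $(N_F(G_n)-\mathbb EN_F(G_n))/a_n$ converges almost surely and in $L^2$ to a random variable of positive variance.*
2. ***Growth:*** *If $q=0$ or $\rho>1$, then $N_F(G_n)/a_n$ converges almost surely and in $L^2$ to a random variable that is almost surely positive.*

*Proof.* See Appendix D. ∎

For $q>0$ and a one-vertex seed, part 1 establishes the scale expected in [12, Remark 1.12]. For $q=0$ and $F=S_r$, the precursors are the stars $S_j$ with $1\le j\le r$. The values $\lambda(S_j)=jp+p^j$ increase strictly, so $a_n=n^{rp+p^r}$. Part 2 then gives the $L^1$-convergence and the non-vanishing of the limit that were left open in [13].

## 6 Conclusion and outlook

Tracing a motif backwards through cloning steps gives a finite family of histories. Their sub-histories account for the entire gap between the typical and the mean exponent, and they determine the almost sure exponent of every motif when $q>0$.

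Three questions remain. For two-sided divergence we have not identified the factor $n^{o(1)}$. We have not treated two-sided divergence with $q=0$, where patterns can die out permanently. Finally, models that add edges to randomly chosen vertices would require histories that also record the birth times of edges.

## References

1. K. B. Athreya, P. E. Ney. *Branching Processes.* Springer, 1972.
2. N. Behr, V. Danos, I. Garnier. Stochastic mechanics of graph rewriting. LICS 2016.
3. N. Behr, R. Harmer, J. Krivine. Concurrency theorems for non-linear rewriting theories. ICGT 2021; arXiv:2105.02842.
4. U. Bhat, P. L. Krapivsky, R. Lambiotte, S. Redner. Densification and structural transitions in networks that grow by node copying. arXiv:1610.01662.
5. B. Bollobás. Threshold functions for small subgraphs. *Math. Proc. Cambridge Philos. Soc.* 90 (1981).
6. D. Borrelli. Divergence asymmetry and connected components in a general duplication-divergence graph model. arXiv:2409.16943.
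7. A. Bovier, I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004).
8. F. Chung, L. Lu, T. G. Dewey, D. J. Galas. Duplication models for biological networks. *J. Comput. Biol.* 10 (2003).
9. A. Corradini, T. Heindel, F. Hermann, B. König. Sesqui-pushout rewriting. ICGT 2006.
10. B. Derrida, H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. *J. Stat. Phys.* 51 (1988).
11. P. S. Dey, N. Maitra, J. M. Manthripragada, G. Terlov. Uniform duplication-divergence random graphs I: Degrees and local limits. arXiv:2611.00123.
12. P. S. Dey, N. Maitra, J. M. Manthripragada, G. Terlov. Uniform duplication-divergence random graphs II: Fluctuation results for subgraph counts. arXiv:2612.16968.
13. F. Hermann, P. Pfaffelhuber. Large-scale behavior of the partial duplication random graph. arXiv:1408.0904.
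14. S. Janson. Functional limit theorems for multitype branching processes and generalized Pólya urns. *Stochastic Process. Appl.* 110 (2004).
15. J. Jordan. The connected component of the partial duplication graph. arXiv:1712.06411.
16. M. Kang, M. Karoński, C. Koch, T. Makai. Properties of stochastic Kronecker graphs. arXiv:1410.6328.
17. M. Middendorf, E. Ziv, C. H. Wiggins. Inferring network mechanisms: the *Drosophila melanogaster* protein interaction network. *PNAS* 102 (2005).
18. A. Vázquez, A. Flammini, A. Maritan, A. Vespignani. Modeling of protein interaction networks. *ComPlexUs* 1 (2003); arXiv:cond-mat/0108043.

## A Auxiliary properties

The number of vertices of $\mathcal G_t$ is a Yule process, so (A1) and (A2) are standard [1]. Properties (A3) and (A4) are immediate from Definition 1.

- **(A1) Time change.** If $t_n$ is the first time at which $\mathcal G_t$ has $n$ vertices, then $(\mathcal G_{t_n})$ has the law of $(G_n)$. The difference $t_n-\log n$ converges almost surely to a finite limit.
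- **(A2) Descendants.** The number of living descendants of a vertex after time $\ell$ is geometric with mean $e^\ell$. The number of all its descendants born within that time is at most twice as large. Hence, for fixed $r$ and $\ell$, the expected number of $r$-tuples of such descendants of $r$ given vertices is bounded by a constant.
- **(A3) Restriction.** Given $\mathcal G_s$, the descendants of disjoint vertex sets induce independent processes, started from the corresponding induced subgraphs. Adjacency between two vertices does not change while both are alive.
- **(A4) Monotonicity.** If one seed is a spanning subgraph of another, the processes can be coupled so that this remains true.
- **(A5) Recurrences.** Suppose $y_{n+1}=(1+\lambda/n)y_n+z_n/n$ with $y_n,z_n\ge0$. If $z_n\le n^{\beta+o(1)}$, then $y_n\le n^{\max(\lambda,\beta)+o(1)}$. Equality in the hypothesis gives equality in the conclusion. This follows by variation of constants from $\prod_{j=s}^{n-1}(1+\lambda/j)\asymp(n/s)^\lambda$ for large $s$.

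## B Proof of Theorem 1

Write $\alpha=\alpha(F)$. The letters $c$ and $C$ denote positive constants that do not depend on the time horizon.

### B.1 "Analysis" part

It suffices to treat the seed $K_1$. Indeed, since $q,b>0$, the process from $K_1$ reaches $K_{n_0}$ with positive probability. An almost sure upper bound therefore passes to the seed $K_{n_0}$, and by (A4) to every seed.

Let $T\ge2$ be an integer. A *$T$-copy* is a map on $V(F)$ that is an embedding into $\mathcal G_t$ for some $t\in[T,T+1]$. We attach the following data to it.

- For $s=0,\dots,T$, let $\sigma_s$ partition $V(F)$ by ancestors at time $s$. These partitions successively refine each other. Choose, by a fixed rule, a history $\pi$ containing all of them.
- The integers $s$ with $\sigma_s=\pi_j$ form an interval $I_j$. Put $\ell_j=\max I_j-\min I_j$, or $\ell_j=0$ if $I_j$ is empty.
- Let $x_{j,B}$ count the steps to each daughter on the ancestral line of $B$ between times $\min I_j$ and $\max I_j$. It is zero if $I_j$ is empty.

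This gives a schedule of total duration at most $T$. Call $((\sigma_s),x)$ the *type* of the copy.

Fix a type and a sub-history $U$. A *$U$-part* is a sequence of embeddings $\eta_s:H_j[U_j]\to\mathcal G_s$, for $s=0,\dots,T$ and $s\in I_j$, with two properties. First, $\eta_{s+1}(B')$ descends from $\eta_s(B)$ whenever $B'\subseteq B$. Second, the step counts over $I_j$ are $x_{j,B}$. By Lemma 1, every $T$-copy of the given type yields a $U$-part.

Condition successively at the endpoints of the non-empty intervals $I_j$. Each interval contributes the factor in Lemma 2. Each of the at most $k-1$ unit gaps between them contributes a constant, by (A2), and so does $[T,T+1]$. With (3), we obtain
$$\mathbb E\#\{U\text{-parts}\}\le Ce^{\Phi(U)},\qquad \mathbb E\#\{T\text{-copies of the type}\}\le Ce^{\Phi(\pi)}.\tag{5}$$

The expected number of vertices of generation $12T$ born by time $T$ is at most $(2T)^{12T}/(12T)!\le(e/6)^{12T}$. So, almost surely for large $T$, only types with all entries of $x$ at most $12T$ are realized. The number of pairs of such a type and a sub-history is at most $T^a$, for a constant $a$.

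Put $R=(a+2)\log T$. Markov's inequality, (5) and the Borel–Cantelli lemma show that, almost surely for large $T$:

- every realized type satisfies $\Phi(U)\ge-R$ for all $U$;
- every realized type has at most $e^{R+\Phi(\pi)}$ $T$-copies.

Take a realized type. Add $R$ to $\ell_1$, and add $(R,R)$ to the vector of the single block of $\pi_1$. Every non-empty sub-history contains that block, and $\varphi_0(R,(R,R))=R$. By superadditivity, $\Phi(U)$ increases by at least $R$ for every non-empty $U$. The new schedule is therefore admissible, and its duration is at most $T+R$. Homogeneity gives $\Phi(\pi)+R\le\alpha(T+R)$ for the original schedule.

Thus there are at most $T^ae^{\alpha(T+R)}=e^{\alpha T}T^{O(1)}$ $T$-copies. Part 1 follows from (A1). ∎

### B.2 "Synthesis" part

Fix $0<\varepsilon<1/2$. Choose a history and an admissible schedule of duration one with $\Phi(\pi)\ge\alpha-\varepsilon$. For each $j$ with $\ell_j>0$ and each $S\subseteq\pi_j$, put
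$$\psi_j(S)=\sum_{B\in S}\varphi_{\deg_{H_j[S]}B}(1,x_{j,B}/\ell_j),\qquad W_j(S)=\prod_{B\in S}w_{\deg_{H_j[S]}B}(L,\hat x_{j,B}),$$
where $\hat x_{j,B}=\lfloor Lx_{j,B}/\ell_j\rfloor$. Then $\Phi(U)=\sum_j\ell_j\psi_j(U_j)$. By (3), we can fix $L$ so large that
$$|\log W_j(S)-L\psi_j(S)|\le\varepsilon L\quad\text{for all such }j,S.\tag{6}$$
From now on, constants may depend on these choices. Sums and products involving $\psi_j$ or $W_j$ omit phases with $\ell_j=0$.

**Runs.** Start from a single vertex, let $M$ be large, and put $M_j=\lfloor M\ell_j\rfloor$. Phase $j$ consists of $M_j$ *growth stages*. It is followed by a *branching stage* if $j<k$, and by a *closing stage* if $j=k$. The *checkpoints* are time zero and the ends of the stages. A *run* specifies an embedding of the current pattern at each checkpoint, subject to the following rules.

- **Growth stage**, of length $L$. The new embedding of $H_j$ is a continuation of type $(L,\hat x_j)$.
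- **Branching stage**, of length 1. Suppose $\pi_{j+1}$ divides $B$ into $B_0$ and $B_1$, in a fixed order. The image $z$ of $B$ splits. Neither its daughters nor the other vertices of the embedding split. Sending $B_i$ to $zi$, and keeping the other images, must give an embedding of $H_{j+1}$.
- **Closing stage**, of length 2. Fix $i$ with $p_i$ minimal. Each vertex $z$ of the embedding splits in the first unit of time, and $zi$ survives to the end of the second. Replacing each $z$ by $zi$ must give an embedding of $F$, which must be induced if $p_i<1$.

A branching or closing stage has at most one outcome, and this outcome exists with conditional probability at least $c$. For branching, this uses $q,b>0$. For closing, each adjacent pair remains adjacent with probability $p_i^2$, independently of the other pairs.

Let $Z$ be the number of runs. A run is determined by its last embedding. Put $P=\prod_jW_j(\pi_j)^{M_j}$. Lemma 2 and (6) give
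$$\mathbb EZ\ge cP,\qquad \log P\ge(\alpha-2\varepsilon)LM-C.\tag{7}$$

**Overlaps of runs.** Let $\eta,\eta'$ be two runs, and number the checkpoints by $s$. We claim that
$$\eta_s(B)=\eta'_s(B')\quad\text{implies}\quad B=B'.$$
This is trivial at $s=0$. If two images coincide, so do their ancestors at the preceding checkpoint. By induction, $B$ and $B'$ then come from the same block. This proves the claim unless that block has just been divided. In that case both runs send $B_i$ to $zi$, and again $B=B'$.

Put $O_s=\{B:\eta_s(B)=\eta'_s(B)\}$. The claim has the following consequences.

- At each checkpoint, the two runs together embed the multi-sum element $H_j+_{O_s}H_j$.
- The sets $\bigcup O_s\subseteq V(F)$ are non-increasing in $s$, since equal vertices have equal ancestors. They change in at most $k$ stages, so there are at most $CM^k$ possible sequences $(O_s)$.

Fix such a sequence, and bound the expected number of pairs realizing it by conditioning at successive checkpoints.

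- In a growth stage with $O_{s-1}=O_s$, the pair performs a continuation of $H_j+_{O_s}H_j$. By (2), the factor is at most $W_j(\pi_j)^2/W_j(O_s)$.
- In each of the at most $k$ other growth stages, the factor is bounded by (A2). It is therefore at most a constant times the same expression.
- In a branching or closing stage, the factor is at most one.

The expected number of pairs is thus at most $CP^2/\prod_sW_{j(s)}(O_s)$. Here $s$ ranges over the ends of growth stages, and $j(s)$ is the phase of that stage.

For each phase $j$ with $M_j>0$, let $U_j$ be a set $O_s$ minimizing $\psi_j$ among these checkpoints with $j(s)=j$. If $M_j=0$, let $U_j$ be $O_s$ at the checkpoint where phase $j$ begins. Since the sets $\bigcup O_s$ are non-increasing, $U$ is a sub-history. Admissibility now gives
$$\sum_s\psi_{j(s)}(O_s)\ge\sum_jM_j\psi_j(U_j)\ge M\Phi(U)-C\ge-C.$$
Using (6) and summing over the sequences $(O_s)$, we get $\mathbb EZ^2\le CM^kP^2e^{\varepsilon LM}$. By (7) and the Paley–Zygmund inequality,
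$$\mathbb P(Z\ge cP)\ge cM^{-k}e^{-\varepsilon LM}.\tag{8}$$

**Amplification.** Now take any seed. For a large integer $T$, put
$$M=\lfloor(1-2\varepsilon)T/L\rfloor,\qquad t_0=T-L\sum_jM_j-k\ \ge\ 2\varepsilon T-k.$$
By (A2), the graph $\mathcal G_{t_0}$ has at least $e^{3\varepsilon T/2}$ vertices, except with probability at most $Ce^{-\varepsilon T/2}$.

Start the construction from each of these vertices. By (A3) the trials are independent. By (8), the probability that none has $Z\ge cP$ is at most $\exp(-cT^{-k}e^{\varepsilon T/2})$. Both error probabilities are summable in $T$.

The second half of the closing stage is $[T,T+1]$, so the last embedding of each run is present throughout this interval. Almost surely, for all large $T$ and all $t\in[T,T+1]$, the graph $\mathcal G_t$ therefore has at least
$$\exp\big((\alpha-2\varepsilon)(1-2\varepsilon)T-C\big)$$
embeddings of $F$. They are induced if $\min(p_0,p_1)<1$. Let $\varepsilon\to0$ along a sequence and apply (A1). ∎

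### B.3 "Mean" part

The claim is clear for $k=1$. For $k\ge2$, all coefficients $c_{uv}$ in (1) are positive, and
$$\bar\alpha(F)=\max\Big\{\lambda(F),\ \max_{u\ne v}\bar\alpha(F/uv)\Big\}.$$
Take expectations in (1), and use induction on $k$ and (A5). ∎

## C Proof of Corollary 1

The function $g$ is strictly convex, with $g(0)=1$ and $g(\theta)\to\infty$. Put
$$\zeta(\theta)=g(\theta)-\theta g'(\theta)=\kappa(\theta)-\theta\kappa'(\theta).$$
This function decreases strictly from $1$ to $-1$. So $\theta_1$ and $\theta_*$ exist, and $g(\theta)/\theta$ increases strictly for $\theta\ge\theta_1$.

The quotients of $S_r$ are the stars $S_d$ with $0\le d\le r$, and $\lambda(S_d)=g(d)$. Convexity gives the formula for $\bar\alpha(S_r)$. It remains to compute $\alpha(S_r)$.

**Upper bound.** For $r\le\theta_*$, use Lemma 3. For $r\ge\theta_*$, put $y=r/\theta_*\ge1$. Given an admissible schedule, let $U$ consist of the blocks containing the centre. Then
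$$\Phi(\pi)\le\Phi(\pi)+(y-1)\Phi(U).$$
In a phase of duration $\ell$ with $d$ leaves, the centre contributes $\varphi_d+(y-1)\varphi_0=y\varphi_{d/y}$ to the right-hand side. By (4), the whole phase contributes at most
$$y\ell\kappa(d/y)+d\ell\gamma=y\ell g(d/y)\le y\ell g(\theta_*).$$
The last step uses convexity, $d/y\le\theta_*$ and $g(\theta_*)\ge g(0)$. Summing over the phases gives $\alpha(S_r)\le rg(\theta_*)/\theta_*$.

**Lower bound.** Put $\theta=\min(r,\theta_*)$. If $g(\theta)<1$, then $r<\theta_*$ and the bound $\alpha\ge1$ suffices. Otherwise $g'(\theta)>0$ by strict convexity.

Give the last phase a duration $u$, with vector $u(p_0^\theta,p_1^\theta)$ for the centre and $u(p_0,p_1)$ for each leaf. Give phase 1 duration $1-u$ and vector $(1-u)(1,1)$.

By (4), a set consisting of the centre and $d$ leaves contributes $u(\zeta(\theta)+dg'(\theta))$ in the last phase. A set of leaves alone contributes a non-negative amount. Phase 1 contributes $1-u$ to every non-empty sub-history. The schedule is therefore admissible if $1-u+u\zeta(\theta)\ge0$, and its value is
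$$1-u+u\zeta(\theta)+urg'(\theta).$$

- If $\theta\le\theta_1$, take $u=1$. If $\theta=r$, the value is $g(r)$. Otherwise $\theta=\theta_*=\theta_1$, and the value is $rg(\theta_*)/\theta_*$.
- If $\theta>\theta_1$, the definition of $\theta_*$ forces $\theta=\theta_*$ and $g(\theta)=1$. Take $u=1/(1-\zeta(\theta))=1/(\theta g'(\theta))\in(0,1)$. The constraint holds with equality, and the value is $r/\theta_*$.

The strict inequality for $r>\theta_*$ follows because $g(\theta)/\theta$ increases strictly there.

**Degrees.** The sum $\sum_v(\deg v)^r$ is a positive linear combination of $N_{S_1},\dots,N_{S_r}$, and $\alpha(S_j)$ is non-decreasing in $j$. This gives the degree moments. The maximum degree $\Delta$ satisfies $(\Delta-r)_+^r\le N_{S_r}\le n\Delta^r$. Apply Theorem 1 and let $r\to\infty$. ∎

## D Proof of Theorem 2

Identify daughter $z0$ with $z$, so that the graph only grows. By (1), a graph occurs whenever one of its precursors does. Put $X_n=(N_H(G_n))_{H\in\mathcal A}$. Then
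$$X_{n+1}=(I+A/n)X_n+\beta+\xi_{n+1},\tag{9}$$
where $(\xi_n)$ is a martingale difference sequence. The vector $\beta$ has entry $2q$ at $K_2$ and is otherwise zero. Assume throughout that $q=0$ or $\rho>1/2$.

### D.1 The overlap bound

We claim that, for some $\delta>0$,
$$\mathbb E|\xi_{n+1}|^2\le Cn^{2\rho-1-2\delta}.\tag{10}$$

Fix $H\in\mathcal A$. The increment $N_H(G_{n+1})-N_H(G_n)$ counts embeddings that use the new vertex. Its square is thus at most
$$\sum_K\big(N_K(G_{n+1})-N_K(G_n)\big),$$
where $K$ ranges over the multi-sum elements in which the two copies of $H$ share a vertex. By (1) and (A5), it suffices to show that $\lambda(K')<2\rho$ for every occurring precursor $K'$ of such a $K$.

The graph $K'$ is the union of the images $H'$ and $H''$ of the two copies. These share a vertex. Both are precursors of $H$, and both occur because they are subgraphs of $K'$.

- If both are single vertices, then $q>0$ and $\lambda(K')=1<2\rho$.
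- If exactly one is a single vertex, then $K'$ equals the other, and $\lambda(K')\le\rho<2\rho$.
- Otherwise $H',H''\in\mathcal A$. Degrees can only increase in the union, and a shared vertex is counted once instead of twice. Since $p^d$ is positive and decreasing in $d$, we get $\lambda(K')<\lambda(H')+\lambda(H'')\le2\rho$.

This proves (10). Decrease $\delta$ so that $2\delta<\rho-\nu$ for every eigenvalue $\nu<\rho$ of $A$.

### D.2 "Fluctuations" part

Let $P_\nu$ be the spectral projections of $A$, and put
$$D=\frac{(A-\rho I)^{m-1}P_\rho}{(m-1)!}=\lim_{t\to\infty}t^{1-m}e^{-\rho t}e^{tA}.$$
Then $D\neq0$ and $AD=DA=\rho D$. Since $A$ has non-negative entries, so does $D$. Every $H\in\mathcal A$ is reachable from $F$, so $(e^A)_{FH}>0$. The identity $e^AD=e^\rho D$ now shows that row $F$ of $D$ is non-zero. Define the monotone graph parameter
$$f(G)=\sum_{H\in\mathcal A}D_{FH}N_H(G).$$

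Let $Q_n(z)=\prod_{j=n_0}^{n-1}(1+z/j)$. The functions $n^{-z}Q_n(z)$ converge locally uniformly to $\Gamma(n_0)/\Gamma(n_0+z)$. This limit does not vanish at the eigenvalues of $A$, which are positive. With $h=\Gamma(n_0)/\Gamma(n_0+\rho)$, it follows that
$$\|Q_n(A)^{\pm1}P_\nu\|\le Cn^{\pm\nu}(1+\log n)^C,\qquad Q_n(A)/a_n\to hD.\tag{11}$$

By (9), we have $X_n-\mathbb EX_n=Q_n(A)Y_n$, where
$$Y_n=\sum_{j=n_0}^{n-1}Q_{j+1}(A)^{-1}\xi_{j+1}$$
is a martingale. We treat its spectral components separately, using (10) and (11).

- The martingale $P_\rho Y_n$ is bounded in $L^2$. It converges almost surely and in $L^2$ to some $Y_\infty$.
- For $\nu<\rho$, we have $\mathbb E|P_\nu Y_n|^2\le Cn^{2(\rho-\nu)-\delta}$. Doob's inequality gives
$$\mathbb E\max_{2^i\le n\le2^{i+1}}|n^{-\rho}Q_n(A)P_\nu Y_n|^2\le Ci^C2^{-i\delta}.$$
These components therefore tend to zero, almost surely and in $L^2$, after division by $a_n$.

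Hence $(N_F(G_n)-\mathbb EN_F(G_n))/a_n$ converges in both senses to $V=h(DY_\infty)_F$. Since $DQ_n(A)=Q_n(\rho)D$, we also have
$$\mathbb E[V\mid G_{n_0},\dots,G_n]=h\,\frac{f(G_n)-\mathbb Ef(G_n)}{Q_n(\rho)}.\tag{12}$$

It remains to find a time at which $f$ is not deterministic. Choose $H$ with $D_{FH}>0$ and a possible value of some $G_n$ containing a copy of $H$. Split a vertex $z$ of this copy, and compare two outcomes with the same status of the link. In the first, the new vertex inherits all edges of $z$. In the second, it inherits none. Both have positive probability.

The first graph contains the second. It has strictly more embeddings of $H$, because the new vertex can replace $z$ using an inherited edge. So $f(G_{n+1})$ is not deterministic, and $\operatorname{Var}V>0$ by (12). ∎

### D.3 "Growth" part

Assume that $q=0$ or $\rho>1$. By (9),
$$\mathbb EX_n=Q_n(A)\Big(X_{n_0}+\sum_{j=n_0}^{n-1}Q_{j+1}(A)^{-1}\beta\Big).$$
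Either $\beta=0$ or $\rho>1$. So, by (11), the $P_\rho$-component of the bracket converges to a vector $v$, and the other components of $\mathbb EX_n$ are $o(n^\rho)$. Thus $\mathbb EN_F(G_n)/a_n$ and $\mathbb Ef(G_n)/n^\rho$ both tend to $h(Dv)_F$.

This limit is positive. Indeed, $\mathbb Ef(G_{n+1})\ge(1+\rho/n)\mathbb Ef(G_n)$, and $\mathbb Ef(G_n)>0$ for some $n$ because every graph in $\mathcal A$ occurs.

Together with D.2 and (12), this shows that $N_F(G_n)/a_n$ and $f(G_n)/n^\rho$ converge almost surely and in $L^2$ to the same limit, which has positive mean. By (A1), this limit is positive precisely on the event
$$\mathcal E=\Big\{\liminf_{t\to\infty}e^{-\rho t}f(\mathcal G_t)>0\Big\}.$$
In particular, $\mathbb P(\mathcal E)>0$.

Finally, we show that $\mathbb P(\mathcal E)=1$. The seed is never altered. In each unit interval of time, with conditional probability at least $c>0$, every seed vertex produces a new vertex and these new vertices span a copy of the seed. For each $r$, the probability that $\mathcal G_s$ contains $r$ disjoint copies of the seed therefore tends to one as $s\to\infty$.

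By (A3), (A4) and the monotonicity of $f$, the descendants of each copy independently force $\mathcal E$ with probability at least $\mathbb P(\mathcal E)$. Hence $1-\mathbb P(\mathcal E)\le(1-\mathbb P(\mathcal E))^r$ for every $r$, and so $\mathbb P(\mathcal E)=1$. ∎
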